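\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Fc}{\mathbf{F}}
\newcommand{\Rc}{\mathbf{R}}
\newcommand{\Pc}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Weak relaxation of functionals on polyhedral chains]{On the weak lower semicontinuous envelope\\ of functionals defined on polyhedral chains}
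\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, De Rosa, Marchese and Stuvard proved that the relaxation in flat norm of the energy $\sum_i H(\theta_i)\Haus^m(\sigma_i)$ of real polyhedral $m$-chains in $\R^n$ equals the $H$-mass on rectifiable currents. We determine the relaxation, on all compactly supported currents, when the chains converge merely as distributions, with no bound on their masses, and only their boundaries converge in flat norm. For $1\le m\le n-1$ and $H\not\equiv0$, the $H$-mass is recovered if and only if
$$\liminf_{\theta\to\infty}\theta^{-m/(m+1)}H(\theta)>0 .$$
At the critical growth the envelope contains an additional term, carried by countably many point dipoles. We compute this term in closed form in dimension one and in codimensions one and two.
\end{abstract}

\maketitle

\section{Introduction}

Consider a function $H:\R\to[0,\infty)$ which vanishes at the origin and is even, subadditive and lower semicontinuous. To a real polyhedral $m$-chain $P=\sum_i\theta_i\llbracket\sigma_i\rrbracket$ in $\R^n$, written with non-overlapping faces, one assigns the energy
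$$\Phi_H(P):=\sum_i H(\theta_i)\Haus^m(\sigma_i).$$
The main theorem of \cite{CDMS} states that the lower semicontinuous envelope $F_H$ of $\Phi_H$ for the flat norm is given on rectifiable currents by the $H$-mass $\Mass_H(R)=\int H(\theta)\,d\Haus^m$. Flat convergence follows from weak convergence when masses and boundary masses are bounded. If $H$ is sublinear at infinity, however, the energy does not bound the mass, and one may ask whether the theorem survives under weak convergence.

In this note we answer this question for every $H$. We study the envelope $W_H$ obtained from sequences $P_j$ which converge in the sense of distributions and whose boundaries converge in flat norm. This includes sequences with fixed boundary, or with bounded boundary mass. Some control of the boundaries is needed unless $H$ is a multiple of $|\theta|$ (Remark \ref{r:boundary}). For $1\le m\le n-1$ the answer is governed by
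\begin{equation}\label{e:ell}
\ell=\ell_m(H):=\liminf_{\theta\to+\infty}\frac{H(\theta)}{\theta^{m/(m+1)}} .
\end{equation}
If $\ell=0$, then $W_H$ vanishes on all cycles. If $\ell>0$, then $W_H=F_H$ on all flat chains, and so $W_H=\Mass_H$ on rectifiable currents. If $0<\ell<\infty$, then $W_H$ is also finite on some currents which are not flat chains, and we determine it there as well. For instance, for the branched transport cost $H(\theta)=|\theta|^{1/2}$ and a rectifiable $1$-current $R$, we obtain in every $\R^n$
$$W_H\Big(R+\sum_i\partial(\xi_i\delta_{x_i})\Big)=\Mass_H(R)+\sum_i\Big(4\pi\sum_k k\,\lambda_k(\xi_i)\Big)^{1/2},$$
where $\lambda_1(\xi)\ge\lambda_2(\xi)\ge\dots$ are the coefficients in the normal form of the $2$-vector $\xi$. We also characterize the pairs $(H,K)$ for which $\Mass_H(T)+\Mass_K(\partial T)$ is lower semicontinuous under weak convergence alone.

The theorem of \cite{CDMS} was preceded by a sketch of White for chains with coefficients in a group \cite[\S6]{White}, and by the work of De Pauw and Hardt \cite{DPH}, who introduced scans to deal with the lack of mass bounds. It has since been extended to group coefficients \cite{MMST}, to approximations with prescribed boundary \cite{CFM}, and to some anisotropic energies \cite{BM}. For non-rectifiable $1$-currents see \cite{BW,MW,LSW}. In these works the convergence is either defined by a flat distance or stronger than flat convergence. In particular, the weak-$*$ relaxation of Marchese and Wirth \cite{MW} concerns sequences with bounded mass and boundary mass, so that its difficulty lies in the upper bound. Here the convergence is weaker than flat convergence, and the difficulty lies in the lower bound.

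Our main tool is a localized isoperimetric inequality, which bounds the mass of a filling of a cycle in terms of $\int\theta^{m/(m+1)}d\Haus^m$. We combine it with a concentration-compactness argument in the spirit of Lions \cite{Lions}. One point is left open. When $0<\ell<\infty$ and $2\le m\le n-3$, the cost of a dipole with a non-simple $(m+1)$-vector is characterized by a minimum problem, but we do not find its value. The corresponding problem for surfaces of multiplicity one is the isoperimetric problem with prescribed multi-volume studied in \cite{MS}.

\section{Notation and Main Results}

Unless otherwise stated, $1\le m\le n-1$, and we put
$$\alpha:=\frac m{m+1},\qquad p:=\frac1\alpha=1+\frac1m .$$
As in \cite{CDMS}, the symbols $\Ec_m\supset\Fc_m\supset\Rc_m\supset\Pc_m$ stand for compactly supported $m$-currents, flat chains, rectifiable currents of finite mass, and polyhedral chains in $\R^n$, all with real coefficients. Our reference for currents is \cite{Fed}. A \emph{cycle} is a current with zero boundary, and balls are open. The flat norm is
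$$\Flat(T):=\inf\{\Mass(T-\partial S)+\Mass(S):S\in\Ec_{m+1}\}.$$
If $T$ is polyhedral, then $S$ can be taken polyhedral. If $T$ is a flat chain, then $\Flat(T)$ is the supremum of $T(\omega)$ over smooth forms with $\|\omega\|_\infty\le1$ and $\|d\omega\|_\infty\le1$.

We write $T_j\weak T$ if the supports lie in a fixed compact set and $T_j(\omega)\to T(\omega)$ for every smooth form $\omega$. Set
$$\|T\|_{-k}:=\sup\{T(\omega):\omega\text{ smooth},\ \|\omega\|_{C^k(\R^n)}\le1\}.$$
By the Banach--Steinhaus and Arzel\`a--Ascoli theorems, a sequence with equibounded supports converges weakly if and only if it converges in $\|\cdot\|_{-k}$ for some $k$.

\begin{assumption}\label{a:H}
The function $H:\R\to[0,\infty)$ is even, subadditive and lower semicontinuous, $H(0)=0$, and $H\not\equiv0$.
\end{assumption}

For $R=\llbracket E,\tau,\theta\rrbracket\in\Rc_m$ we put $\mu^H_R:=H(\theta)\Haus^m\res E$ and $\Mass_H(R):=\mu_R^H(\R^n)$. The function $H$ is countably subadditive. Together with the area formula, this gives
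\begin{equation}\label{e:push}
\mu^H_{R+R'}\le\mu_R^H+\mu^H_{R'},\qquad \mu^H_{f_\#R}\le f_\#\big(|Df|^m\mu^H_R\big)
\end{equation}
for every smooth map $f$, where $|Df|$ is the operator norm. For $T\in\Fc_m$ let
$$F_H(T):=\inf\Big\{\liminf_{j}\Phi_H(P_j):P_j\in\Pc_m,\ \Flat(P_j-T)\to0\Big\}.$$
We use the following two results, valid for all $0\le m\le n$ \cite[Propositions 2.5 and 2.6]{CDMS}.
\begin{itemize}
\item[(A)] $\Mass_H$ is lower semicontinuous on $\Rc_m$ for the flat norm.
\item[(B)] For $R\in\Rc_m$ and $\e>0$ there is $P\in\Pc_m$ with $\Flat(P-R)\le\e$ and $\Phi_H(P)\le\Mass_H(R)+\e$.
\end{itemize}
Together they give $F_H=\Mass_H$ on $\Rc_m$. The \emph{weak envelope} is defined for $T\in\Ec_m$ by
\begin{equation}\label{e:W}
W_H(T):=\inf\Big\{\liminf_j\Phi_H(P_j):P_j\in\Pc_m,\ P_j\weak T,\ \Flat(\partial P_j-\partial T)\to0\Big\},
\end{equation}
with $\inf\emptyset=+\infty$.

For $\xi\in\Lambda_{m+1}(\R^n)$, let $\xi\delta_x$ be the current $\psi\mapsto\langle\psi(x),\xi\rangle$. We call $\partial(\xi\delta_x)$ a \emph{dipole}. The \emph{multi-volume} $V(T)\in\Lambda_{m+1}(\R^n)$ of $T\in\Ec_m$ is defined by
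$$\langle\phi,V(T)\rangle:=\frac1{m+1}T(\iota_x\phi)\qquad\text{for every constant $(m+1)$-form }\phi,$$
where $\iota_x$ is the contraction with the position vector. Thus $\langle\phi,V(\partial S)\rangle=S(\phi)$, and in particular $V(\partial(\xi\delta_x))=\xi$. The cost of a dipole is the monotone limit
\begin{equation}\label{e:gamma}
\gamma_H(\xi):=\lim_{r\searrow0}\inf\big\{\Phi_H(P):P\in\Pc_m,\ \spt P\subset[-r,r]^n,\ \Flat(\partial P)\le r,\ |V(P)-\xi|\le r\big\}.
\end{equation}

\begin{remark}\label{r:cube}
The nearest point projection onto a closed cube is $1$-Lipschitz and piecewise affine. It preserves polyhedral chains and does not increase $\Flat$, $\Mass$ or $\Phi_H$. Hence, in (B) and in the definition of $F_H$, the polyhedral chains may be taken in any closed cube containing the support of the current to be approximated. It follows that \eqref{e:W} and \eqref{e:gamma} do not change if $\Pc_m$ and $\Phi_H$ are replaced by $\Rc_m$ and $\Mass_H$.
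\end{remark}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $H$ satisfy Assumption \ref{a:H}, let $\ell$ be as in \eqref{e:ell}, and let $T\in\Ec_m$.
\begin{itemize}
\item[(i)] Suppose that $\ell>0$. If
\begin{equation}\label{e:dec}
T=T_0+\sum_i\partial(\xi_i\delta_{x_i}),\qquad T_0\in\Fc_m,\quad\sum_i|\xi_i|<\infty,
\end{equation}
for a bounded, at most countable family of distinct points $x_i$, then this decomposition is unique up to vanishing terms, and
$$W_H(T)=F_H(T_0)+\sum_i\gamma_H(\xi_i).$$
If $T$ has no such decomposition, then $W_H(T)=+\infty$.
\item[(ii)] Suppose that $\ell=0$. Then
$$W_H(T)=\inf\Big\{\liminf_j\Phi_H(P_j):P_j\in\Pc_m,\ \Flat(\partial P_j-\partial T)\to0\Big\}.$$
Thus $W_H(T)$ depends only on $\partial T$, and it vanishes if $\partial T=0$.
\end{itemize}
In particular, $W_H\equiv\Mass_H$ on $\Rc_m$ if and only if $\ell>0$.
\end{theorem}

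The next theorem evaluates $\gamma_H$. Let $c_m$ be the area of the sphere enclosing unit volume in $\R^{m+1}$, and let
$$I(\xi):=\inf\big\{\Phi_{|\cdot|^\alpha}(Z):Z\in\Pc_m,\ \partial Z=0,\ V(Z)=\xi\big\}.$$

\begin{theorem}\label{t:gamma}
Let $H$ satisfy Assumption \ref{a:H}. If $\ell=\infty$, then $\gamma_H(\xi)=\infty$ for all $\xi\ne0$. If $0<\ell<\infty$, the following statements hold.
\begin{itemize}
\item[(i)] If $\xi$ is simple, which is always the case for $m\ge n-2$, then $\gamma_H(\xi)=\ell\,c_m|\xi|^\alpha$.
\item[(ii)] If $m=1$ and $\xi=\sum_{k=1}^d\lambda_k\,e_{2k-1}\wedge e_{2k}$, with the $e_i$ orthonormal and $\lambda_1\ge\dots\ge\lambda_d>0$, then
$$\gamma_H(\xi)=\ell\,\Big(4\pi\sum_{k=1}^dk\lambda_k\Big)^{1/2}.$$
\item[(iii)] In general $\gamma_H\ge\ell I$, with equality if the lower limit in \eqref{e:ell} is a limit.
\end{itemize}
\end{theorem}

For $m\ge2$, part (iii) uses a theorem from the recent preprint \cite{GMRT}, stated in Section \ref{s:gamma}. Nothing else in this note depends on that theorem.

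The strategy for Theorem \ref{t:main} is to show that, when $\ell>0$, flat compactness can be lost only through concentration of energy at points. For $t\ge1$ let
$$h_t(\theta):=\min\{t^{\alpha-1}|\theta|,|\theta|^\alpha\},\qquad h:=h_1 .$$
These functions satisfy Assumption \ref{a:H}. For every $0<\ell'<\ell$ there is $t\ge1$ such that
\begin{equation}\label{e:growth}
H\ge\ell'h_t\ge\ell't^{\alpha-1}h .
\end{equation}
Indeed, choose $t$ with $H(\theta)\ge\ell'\theta^\alpha$ for $\theta\ge t/2$. If $0<\theta<t/2$, there is an integer $k$ with $t/2\le k\theta\le t$, and then $H(\theta)\ge H(k\theta)/k\ge\ell't^{\alpha-1}\theta$. Hence the compactness question reduces to an estimate for the single function $h$.

\begin{proposition}\label{p:iso}
Let $Z\in\Rc_m$ be a cycle, $\mu:=\mu^h_Z$ and $M:=\mu(\R^n)$. For every $\e>0$ there is a cycle $Z^\e$, supported within distance $5\e$ of $\spt Z$, such that $\Mass(Z^\e)\le C(M+\e^{-1}M^p)$ and
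\begin{equation}\label{e:iso}
|(Z-Z^\e)(\omega)|\le C\|d\omega\|_\infty\int\Big(\e+\mu(B(x,16\e))^{1/m}\Big)\,d\mu(x)
\end{equation}
for every smooth $m$-form $\omega$. The constant $C$ depends only on $n$.
\end{proposition}

We close with two complements. In the first, the boundary has an energy of its own, and no convergence other than the weak one is assumed.

\begin{theorem}\label{t:two}
Let $H$ and $K$ satisfy Assumption \ref{a:H}. The functional $\Mass_H(T)+\Mass_K(\partial T)$ is sequentially weakly lower semicontinuous on $\{T\in\Rc_m:\partial T\in\Rc_{m-1}\}$ if and only if $\ell_m(H)>0$ and $\ell_{m-1}(K)>0$.
\end{theorem}

The second shows that flat convergence can be weakened even when $\ell=0$. The norm $\|\cdot\|_{-1}$ appearing in it is equivalent to the sharp norm of Whitney \cite{Whitney}.

\begin{proposition}\label{p:sharp}
Let $H$ satisfy Assumption \ref{a:H}. If $T_j,T\in\Rc_m$ and
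$$\|T_j-T\|_{-1}+\|\partial T_j-\partial T\|_{-1}\to0,$$
then $\Mass_H(T)\le\liminf_j\Mass_H(T_j)$. Hence, by {\rm(B)}, the envelope of $\Phi_H$ for this convergence equals $\Mass_H$ on $\Rc_m$.
\end{proposition}

\section{Proof of Proposition \ref{p:iso}}

In this section all constants depend only on $n$. We first prove an estimate at a single scale, by reduction to codimension one. It is essential that its right-hand side only involves the set where the test form does not vanish.

\begin{lemma}\label{l:scale}
Let $Z$ and $\mu$ be as in Proposition \ref{p:iso}, and let $r>0$. If $\eta$ is a smooth $m$-form with $|\eta|\le r$ and $|D\eta|\le1$, then
$$|Z(\eta)|\le C\int_{\{\eta\ne0\}}\Big(r+\mu(B(x,r/2))^{1/m}\Big)\,d\mu(x).$$
\end{lemma}

\begin{proof}
Take a smooth partition of unity with bounded overlap, with supports of diameter less than $r/2$ and gradients bounded by $C/r$. It suffices to treat a form $g\,dx_{i_1}\wedge\dots\wedge dx_{i_m}$ such that $|g|\le r$, $|Dg|\le C$, and $G:=\{g\ne0\}$ has diameter less than $r/2$. Since $\mu(G)^p\le\int_G\mu(B(x,r/2))^{1/m}d\mu$, it is enough to prove
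\begin{equation}\label{e:one}
|Z(g\,dx_{i_1}\wedge\dots\wedge dx_{i_m})|\le C\big(r\mu(G)+\mu(G)^p\big).
\end{equation}

Let $f:=(g,x_{i_1},\dots,x_{i_m})$, and denote the coordinates of its target $\R^{m+1}$ by $y_0,\dots,y_m$. The rectifiable cycle $f_\#Z$ bounds the top-dimensional current given by a function $u\in BV(\R^{m+1})$ with compact support in $\{|y_0|\le r\}$. The left-hand side of \eqref{e:one} equals $|\int u|$.

The measure $|Du|=\|f_\#Z\|$ is concentrated on a set which is $\sigma$-finite for $\Haus^m$. So $Du$ has only a jump part \cite[Proposition 3.92]{AFP}, and $|u^+-u^-|$ is the multiplicity of $f_\#Z$. Put $v:=h(u)$. The function $h$ is Lipschitz and $|h(a)-h(b)|\le h(a-b)$. By the chain rule \cite[Theorem 3.99]{AFP} and \eqref{e:push},
$$|Dv|(\{y_0\ne0\})\le\mu^h_{f_\#Z}(\{y_0\ne0\})\le C\mu(G).$$
We now argue separately in the two open half-spaces $\{\pm y_0>0\}$. Integration along the $y_0$-direction gives $\int v\le Cr\mu(G)$. The Sobolev inequality, applied after an even reflection, gives $\int v^p\le C\mu(G)^p$. Since $|u|\le v+v^p$, we obtain \eqref{e:one}.
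\end{proof}

A direct summation of Lemma \ref{l:scale} over dyadic scales loses a factor equal to the number of scales at which $\mu$ resembles a Dirac mass. We remove this loss by collapsing small balls to points.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,3]$ and $\chi=1$ on $[7/2,\infty)$. If $X$ is a finite set whose points are at least $8r$ apart, define the \emph{collapsing map}
$$\kappa_{X,r}(x):=\begin{cases}a+\chi(|x-a|/r)(x-a)&\text{if }x\in B(a,4r),\ a\in X,\\ x&\text{otherwise.}\end{cases}$$
It is smooth, it equals $a$ on $B(a,3r)$ for each $a\in X$, and
\begin{equation}\label{e:kappa}
|\kappa_{X,r}-\mathrm{id}|\le4r,\qquad|D\kappa_{X,r}|\le C,\qquad|D^2\kappa_{X,r}|\le C/r .
\end{equation}
The dichotomy used below, in which the scales without concentration are paid for by a telescoping sum, has a counterpart in Stolyarov's proof of endpoint Sobolev inequalities \cite{Sto}.

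\begin{proof}[Proof of Proposition \ref{p:iso}]
{\it Step 1: heavy points.} Call $x$ \emph{heavy at scale $r$} if $\mu(B(x,r))>\frac12\mu(B(x,9r))$. Two such points $x,y$ cannot satisfy $2r\le|x-y|\le8r$. Otherwise $B(x,r)$ and $B(y,r)$ would be disjoint subsets of $B(x,9r)\cap B(y,9r)$, and each would have larger measure than the other.

Let $X$ be a maximal set of heavy points with mutual distances at least $2r$. It is finite, since heavy points lie within distance $r$ of $\spt Z$. Its points are more than $8r$ apart, and every heavy point lies within distance $2r$ of $X$. Hence $D\kappa_{X,r}=0$ at every point which is heavy at scale $r$. Put $r_k:=2^{-k}\e$ for $k\in\mathbb Z$, and let $f_k$ be the map so obtained for $r=r_k$.

{\it Step 2: regularization.} Fix a smooth probability density $\rho$ supported in $B(0,1)$, and define the cycles
$$Z_k:=\int(f_k+r_kz)_\#Z\,\rho(z)\,dz,\qquad Z^\e:=Z_0 .$$
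By \eqref{e:kappa} and the homotopy formula, $Z_k\weak Z$ as $k\to\infty$. The support of $Z_0$ is as claimed. We have $Z_0(\omega)=Z(f_0^*\tilde\omega)$, where $\tilde\omega(y):=\int\omega(y+\e z)\rho(z)\,dz$, and
$$|f_0^*\tilde\omega|\le C\|\omega\|_\infty,\qquad|D(f_0^*\tilde\omega)|\le C\e^{-1}\|\omega\|_\infty .$$
Thus Lemma \ref{l:scale}, with $r=\e$, gives the bound on $\Mass(Z_0)$.

{\it Step 3: summation over the scales.} Assume $\|d\omega\|_\infty\le1$ and fix $k\ge0$. For $0\le s\le1$ put $g_s:=(1-s)f_k+sf_{k+1}$ and $\sigma_s:=(1-s/2)r_k$. Since $\partial Z=0$, the homotopy formula gives $(Z_{k+1}-Z_k)(\omega)=Z(\eta_k)$, where $\eta_k(x)(v_1,\dots,v_m)$ equals
$$\int_0^1\!\!\int d\omega\big(g_s(x)+\sigma_sz\big)\Big(f_{k+1}(x)-f_k(x)-\frac{r_k}2z,\,Dg_s(x)v_1,\dots,Dg_s(x)v_m\Big)\rho(z)\,dz\,ds .$$
The convolutions $y\mapsto\int d\omega(y+\sigma_sz)\rho(z)\,dz$ and $y\mapsto\int d\omega(y+\sigma_sz)z_i\rho(z)\,dz$ are bounded by $C$ and have gradients bounded by $C/r_k$. With \eqref{e:kappa}, this yields $|\eta_k|\le Cr_k$ and $|D\eta_k|\le C$.

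Moreover $\eta_k(x)=0$ if $Df_k(x)=Df_{k+1}(x)=0$. So a point with $\eta_k(x)\ne0$ fails to be heavy at one of the scales $r_k$, $r_{k+1}$. In both cases
$$\mu(B(x,r_{k+1}))\le\tfrac12\,\mu(B(x,r_{k-4})).$$
Setting $b_k(x):=\mu(B(x,r_k))^{1/m}$, we deduce that $b_{k+1}\le C(b_{k-4}-b_{k+1})$ on $\{\eta_k\ne0\}$. The difference $b_{k-4}-b_{k+1}$ is non-negative everywhere, so Lemma \ref{l:scale} gives
$$|(Z_{k+1}-Z_k)(\omega)|\le C\int\big(r_k+b_{k-4}-b_{k+1}\big)\,d\mu .$$
Finally $\sum_{k\ge0}r_k=2\e$ and $\sum_{k\ge0}(b_{k-4}-b_{k+1})\le5b_{-4}$. This proves \eqref{e:iso}.
\end{proof}

\begin{remark}
Take $\e=\diam\spt Z$ and fill $Z^\e$ with a cone. This gives $|Z(\omega)|\le C(\e M+M^p)\|d\omega\|_\infty$. Apply this to $tZ$, divide by $t$ and let $t\to\infty$. By the Hahn--Banach theorem, every cycle $Z=\llbracket E,\tau,\theta\rrbracket$ bounds a current $S$ with
$$\Mass(S)\le C\Big(\int_E\theta^{m/(m+1)}\,d\Haus^m\Big)^{(m+1)/m}.$$
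By H\"older's inequality, the right-hand side is at most $C\,\Haus^m(E)^{1/m}\Mass(Z)$. Apart from the value of the constant, this strengthens Almgren's isoperimetric inequality for real currents \cite{Alm}.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We need three lemmas. The first is standard (compare \cite{AM}) and lets us pass from chains to cycles.

\begin{lemma}\label{l:fill}
Let $Q$ be a closed cube, and let $B$ be a current, of any dimension, which is a flat limit of boundaries of polyhedral chains in $Q$. Then $B=\partial R$ for a rectifiable current $R$ supported in $Q$ with $\Mass(R)\le C(1+\diam Q)\Flat(B)$. If $B$ is itself the boundary of a polyhedral chain in $Q$, then $R$ can be taken polyhedral.

Consequently, if $T_j\in\Rc_m$ are supported in $Q$ and $\partial T_j$ converges in flat norm, then there are $R_j,R\in\Rc_m$ supported in $Q$ with
\begin{equation}\label{e:Rj}
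\partial R_j=\partial T_j,\qquad\Mass(R_j-R)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume $B\ne0$. If $B$ is a polyhedral boundary, write $B=A+\partial A'$ with $A,A'$ polyhedral and $\Mass(A)+\Mass(A')\le2\Flat(B)$. By Remark \ref{r:cube} we may take $A,A'$ in $Q$. Since $A$ is a boundary, it bounds its cone with vertex in $Q$. Let $R$ be the sum of $A'$ and this cone.

In general $B=\sum_kB_k$, where the $B_k$ are boundaries of polyhedral chains in $Q$ and $\sum_k\Flat(B_k)\le2\Flat(B)$. The series of the corresponding fillings converges in mass, so its sum is rectifiable.

For \eqref{e:Rj}, let $B$ be the limit of $\partial T_j$, and let $R$ and $R_j-R$ be the fillings just constructed for $B$ and $\partial T_j-B$.
\end{proof}

\begin{lemma}\label{l:compact}
Suppose that $\ell>0$. Let $T_j\in\Rc_m$ be supported in a closed cube $Q$, with $\sup_j\Mass_H(T_j)<\infty$ and with $\partial T_j$ convergent in flat norm. Let $R_j,R$ be as in \eqref{e:Rj}.
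\begin{itemize}
\item[(a)] We have $T_j=R_j+\partial S_j$, where $\spt S_j\subset Q$ and $\sup_j\Mass(S_j)<\infty$.
\item[(b)] If $\mu^H_{T_j}\le\nu_j$, where the measures $\nu_j$ converge weakly to a finite measure $\nu$ without atoms, then $\{T_j\}$ is relatively compact in $(\Fc_m,\Flat)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:growth}, the cycles $Z_j:=T_j-R_j$ satisfy $\mu^h_{Z_j}\le C\mu^H_{T_j}+\|R_j\|$. Proposition \ref{p:iso} with $\e=1$ shows that $\Flat(Z_j)$ is bounded. Each $Z_j$ bounds a rectifiable cone in $Q$, so Lemma \ref{l:fill} applies to it and gives (a).

In case (b), $\mu^h_{Z_j}\le C\nu_j+\|R_j\|$, and these measures converge weakly to $C\nu+\|R\|$, which has no atoms. Hence
$$\lim_{\e\to0}\limsup_{j\to\infty}\sup_x\mu^h_{Z_j}(B(x,16\e))=0,$$
and \eqref{e:iso} gives $\lim_{\e\to0}\limsup_j\Flat(Z_j-Z_j^\e)=0$. For fixed $\e$, the cycles $Z_j^\e$ have bounded masses and supports, so they form a totally bounded set for $\Flat$ \cite[4.2.17]{Fed}. Therefore $\{Z_j\}$ is totally bounded, and so is $\{T_j\}$.
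\end{proof}

We regard a current of finite mass as a vector measure. A superscript $c$ denotes the non-atomic part of a measure.

\begin{lemma}\label{l:collapse}
Let $k\ge1$, let $S\in\Ec_k$ have finite mass, and let $\nu$ be a finite measure. If $X$ is finite and $f=\kappa_{X,r}$, then, as $r\to0$,
$$f_\#S\to S\res(\R^n\setminus X),\qquad f_\#(|Df|^k\nu)\to\nu\res(\R^n\setminus X)$$
in total variation. Moreover, there are collapsing maps $f_N$ with $|f_N-\mathrm{id}|\le1$ such that
$$f_{N\#}S\to S^c,\qquad f_{N\#}(|Df_N|^k\nu)\to\nu^c$$
in total variation. The same maps can be used for finitely many triples $(k,S,\nu)$.
\end{lemma}

\begin{proof}
We have $Df=0$ on $X$, $|Df|\le C$ everywhere, and $f=\mathrm{id}$ outside $\bigcup_{a\in X}B(a,4r)$. The measure of $\bigcup_{a\in X}B(a,4r)\setminus X$ with respect to $\|S\|+\nu$ tends to zero. This proves the first claim. For the second, let the finite sets $X_N$ increase to the set of atoms of all the measures involved, and take $f_N=\kappa_{X_N,r}$ with $r=r(N)$ small enough.
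\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In Steps 1--3 we assume $\ell>0$.

{\it Step 1: uniqueness of the decomposition.} Suppose that $S=\sum_i\xi_i\delta_{x_i}$ has finite mass and that $A:=\partial S$ is a flat chain. We must show that every $\xi_i$ vanishes. Let $f=\kappa_{\{x_i\},r}$. As $r\to0$ we have $\Flat(A-f_\#A)\to0$. Indeed, this holds for polyhedral chains by the homotopy formula, and it extends to flat chains because $|Df|\le C$. On the other hand, $A-f_\#A=\partial(S-f_\#S)\weak\partial(\xi_i\delta_{x_i})$ by Lemma \ref{l:collapse}. Applying $V$ gives $\xi_i=0$.

{\it Step 2: the lower bound.} Let $P_j$ be admissible in \eqref{e:W}, with $\Phi_H(P_j)$ converging to a finite limit. Fix $k\ge1$ with $\|P_j-T\|_{-k}\to0$. Write $P_j=R_j+\partial S_j$ as in Lemma \ref{l:compact}(a). Along a subsequence, $S_j\weak S$ with $\Mass(S)<\infty$, and $\nu_j:=\mu^H_{P_j}\weak\nu$. Then $T=R+\partial S$. Write
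$$S=S^c+\sum_i\xi_i\delta_{x_i},\qquad T_0:=R+\partial S^c .$$
We claim that
\begin{equation}\label{e:claim}
T_0\in\Fc_m,\qquad F_H(T_0)\le\nu^c(\R^n),\qquad\gamma_H(\xi_i)\le\nu(\{x_i\})\quad\text{for all }i.
\end{equation}
Since $\nu(\R^n)=\lim_j\Phi_H(P_j)$, this gives both \eqref{e:dec} and the lower bound for $W_H(T)$.

Lemma \ref{l:collapse} provides maps $f_N$ with $f_{N\#}R\to R$, $f_{N\#}S\to S^c$ and $f_{N\#}(|Df_N|^m\nu)\to\nu^c$ in total variation. In particular $\|f_{N\#}T-T_0\|_{-k}\to0$. For fixed $N$ and $j\to\infty$, the smoothness of $f_N$ gives
$$\|f_{N\#}(P_j-T)\|_{-k}\to0,\quad\Mass(f_{N\#}(R_j-R))\to0,\quad f_{N\#}(|Df_N|^m\nu_j)\weak f_{N\#}(|Df_N|^m\nu).$$
Hence, if $j(N)$ grows fast enough, the rectifiable currents $T_N:=f_{N\#}P_{j(N)}$, $N\ge1$, satisfy
\begin{equation}\label{e:diag}
T_N\weak T_0,\qquad\Flat(\partial T_N-\partial R)\to0,\qquad\mu^H_{T_N}\le f_{N\#}(|Df_N|^m\nu_{j(N)})\weak\nu^c .
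\end{equation}
By Lemma \ref{l:compact}(b), $T_0$ is a flat chain and $\Flat(T_N-T_0)\to0$. By (B),
$$F_H(T_0)\le\liminf_N\Mass_H(T_N)\le\nu^c(\R^n).$$

For the last inequality in \eqref{e:claim}, translate so that $x_i=0$, and put $f=\kappa_{\{0\},r}$ and $A_{j,r}:=P_j-f_\#P_j$. This rectifiable current is supported in $\overline B(0,4r)$, and
\begin{align*}
\limsup_j\Mass_H(A_{j,r})&\le\int_{\overline B(0,4r)}(1+|Df|^m)\,d\nu,\\
\limsup_j\Flat(\partial A_{j,r})&\le\Mass(R-f_\#R),\\
\lim_jV(A_{j,r})&=V(R-f_\#R)+V(\partial(S-f_\#S)).
\end{align*}
As $r\to0$, the right-hand sides tend to $\nu(\{0\})$, $0$ and $\xi_i$ respectively. By Remark \ref{r:cube}, $\gamma_H(\xi_i)\le\nu(\{0\})$.

{\it Step 3: the upper bound.} Suppose that $\gamma_H(\xi)<\infty$. Choose competitors $P_j$ in \eqref{e:gamma}, for $r=r_j\to0$, with $\Phi_H(P_j)\to\gamma_H(\xi)$. By Lemma \ref{l:fill} there are polyhedral chains $R_j$ in $Q_j:=[-r_j,r_j]^n$ with $\partial R_j=\partial P_j$ and $\Mass(R_j)\to0$. With $\ell',t$ as in \eqref{e:growth}, the polyhedral cycles $Z_j:=P_j-R_j$ satisfy
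\begin{equation}\label{e:bubble}
\spt Z_j\subset Q_j,\qquad V(Z_j)\to\xi,\qquad\limsup_j\Phi_{h_t}(Z_j)\le\gamma_H(\xi)/\ell' .
\end{equation}
By Proposition \ref{p:iso} and Lemma \ref{l:fill}, $Z_j=\partial S_j$ with $\spt S_j\subset Q_j$ and $\Mass(S_j)$ bounded. Therefore, uniformly for $\|\omega\|_{C^2}\le1$,
$$P_j(\omega)=S_j(d\omega(0))+o(1)=\langle d\omega(0),\xi\rangle+o(1).$$
In other words, $\|P_j-\partial(\xi\delta_0)\|_{-2}\to0$.

Now let $T$ be as in \eqref{e:dec}, with $F_H(T_0)+\sum_i\gamma_H(\xi_i)<\infty$. For each $N$ we can choose polyhedral chains $P^0,\dots,P^N$, in a cube independent of $N$, such that
$$\Flat(P^0-T_0)\le N^{-1},\qquad\Phi_H(P^0)\le F_H(T_0)+N^{-1},$$
and, for $1\le i\le N$,
$$\|P^i-\partial(\xi_i\delta_{x_i})\|_{-2}+\Flat(\partial P^i)\le N^{-2},\qquad\Phi_H(P^i)\le\gamma_H(\xi_i)+N^{-2}.$$
The sums $P^0+\dots+P^N$ form an admissible sequence in \eqref{e:W}. By subadditivity, $W_H(T)\le F_H(T_0)+\sum_i\gamma_H(\xi_i)$. This proves (i).

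{\it Step 4: the case $\ell=0$.} Fix a closed cube $Q\supset\spt T$ and an open cube $Q'\supset Q$. For $k\ge2$, let $\mathcal C_k$ be the set of $\|\cdot\|_{-k}$-limits of polyhedral cycles $Y_j$ in $Q'$ with $\Phi_H(Y_j)\to0$. This set is closed under sums and under $\|\cdot\|_{-k}$-limits.

Choose $\theta_j\to\infty$ with $\theta_j^{-\alpha}H(\theta_j)\to0$. Let $x\in Q'$ and let $\xi\ne0$ be simple. Let $D_j$ be an $(m+1)$-cube centered at $x$, oriented by $\xi$, with volume $|\xi|/\theta_j$ and multiplicity $\theta_j$. Then $\partial D_j\to\partial(\xi\delta_x)$ in $\|\cdot\|_{-2}$, and
$$\Phi_H(\partial D_j)=2(m+1)|\xi|^\alpha\theta_j^{-\alpha}H(\theta_j)\to0 .$$
So $\mathcal C_k$ contains all dipoles at points of $Q'$. By Riemann sums, it contains $\partial S$ for every $S$ of finite mass with compact support in $Q'$. Any cycle $Z\in\Ec_m$ supported in $Q$ bounds a cone $S\in\Ec_{m+1}$ supported in $Q$. Mollifying $S$, which is a distribution of finite order, we see that $Z\in\mathcal C_k$ for large $k$.

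Let now $P_j\in\Pc_m$ satisfy $\Flat(\partial P_j-\partial T)\to0$. After projecting, we may assume $\spt P_j\subset Q$. Take $R_j,R$ as in \eqref{e:Rj}, and fix $k$ with $T-R\in\mathcal C_k$. The cycle $R_j-P_j$ bounds a cone of finite mass, so $Z_j:=(T-R)+(R_j-P_j)\in\mathcal C_k$. Choose polyhedral cycles $Y_j$ in $Q'$ with $\Phi_H(Y_j)+\|Y_j-Z_j\|_{-k}\le1/j$. Then
$$P_j+Y_j-T=(Y_j-Z_j)+(R_j-R)\weak0,\qquad\partial(P_j+Y_j)=\partial P_j .$$
Hence $W_H(T)\le\liminf_j\Phi_H(P_j)$. The opposite inequality in (ii) is trivial.

The last assertion of the theorem follows, because $F_H=\Mass_H$ on $\Rc_m$ and because there are polyhedral cycles with positive $H$-mass.
\end{proof}

\section{Proof of Theorem \ref{t:gamma}}\label{s:gamma}

The least length of a closed curve with multi-volume $\xi$ is $(4\pi\sum_kk\lambda_k)^{1/2}$, a formula which goes back to Brockett \cite{Bro}. To prove (ii) we must show that branching and varying multiplicities do not lower this value. We deduce this from an eigenvalue count on graphs.

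Let $\Gamma$ be a finite oriented graph without loops, with vertex set $\mathcal V$. An edge $e$ goes from $e^-$ to $e^+$, and for $f:\mathcal V\to\mathbb C$ we write $\nabla_ef:=f(e^+)-f(e^-)$. A real function on the edges is a \emph{circulation} if at each vertex its sums over incoming and over outgoing edges agree. Given complex numbers $a=(a_e)$, consider the Hermitian form
$$q_a(f):=\sum_e\Big(\re a_e\,|\nabla_ef|^2-2\im a_e\,\im\big(\overline{f(e^-)}f(e^+)\big)\Big).$$
It has the shape
\begin{equation}\label{e:shape}
\sum_vd_v|f(v)|^2-2\sum_e\re\big(a_ef(e^-)\overline{f(e^+)}\big),\qquad d_v\in\R .
\end{equation}
A form \eqref{e:shape} has the constants in its kernel exactly when $d_v=\sum_{e^+=v}a_e+\sum_{e^-=v}\overline{a_e}$ for all $v$. This is equivalent to saying that $\im a$ is a circulation and the form equals $q_a$. In that case the kernel contains the space $\mathcal L(\Gamma)$ of functions which are constant on each component of $\Gamma$. We then denote by $N(a)$ the largest dimension of a subspace of $\mathbb C^{\mathcal V}/\mathcal L(\Gamma)$ on which $q_a\le0$.

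\begin{lemma}\label{l:graph}
Suppose that $\im a$ is a non-negative circulation and that $a_e\ne0$ for all $e$. Then, with arguments taken in $[0,\pi]$,
$$\sum_e\arg a_e\ge\pi N(a).$$
\end{lemma}

For real $a$ this is the familiar lower bound for the number of sign changes of an eigenvector on a graph; see \cite{Ber}.

\begin{proof}
We use induction on the number of edges. If there are none, then $N(a)=0$.

{\it Case 1: some $a_e$ is real.} Delete all edges with $a_e$ real, keeping the vertices, and call the result $(\Gamma',a')$. Let $s$ be the number of edges with $a_e<0$. There is a subspace $U\subset\mathbb C^{\mathcal V}/\mathcal L(\Gamma)$, of dimension at least $N(a)-s$, on which $q_a\le0$ and $\nabla_ef=0$ for these $s$ edges. For $f\in U$,
$$0\ge q_a(f)=q_{a'}(f)+\sum_{a_e>0}a_e|\nabla_ef|^2 .$$
Thus $q_{a'}\le0$ on $U$. If moreover $f\in\mathcal L(\Gamma')$, then $q_{a'}(f)=0$, and the same inequality forces $f\in\mathcal L(\Gamma)$. So $U$ injects into $\mathbb C^{\mathcal V}/\mathcal L(\Gamma')$, and $N(a')\ge N(a)-s$. By induction,
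$$\sum_e\arg a_e\ge\pi N(a')+\pi s\ge\pi N(a).$$

{\it Case 2: $\im a_e>0$ for all $e$.} Assume $k:=N(a)\ge1$. Let $-t\le0$ be the $k$-th smallest eigenvalue of $q_a$ relative to $\sum_e|\nabla_ef|^2$ on $\mathbb C^{\mathcal V}/\mathcal L(\Gamma)$. Replacing each $a_e$ by $a_e+t$ does not increase its argument. So we may assume that $N(a)\ge k$ and that the kernel of $q_a$ contains some $g\notin\mathcal L(\Gamma)$.

For $\zeta\in\mathbb C\setminus g(\mathcal V)$, the form $f\mapsto q_a((g-\zeta)f)$ has the shape \eqref{e:shape}, with coefficients
$$a_e(\zeta):=a_e\,(g(e^-)-\zeta)\,\overline{(g(e^+)-\zeta)}\ne0,$$
and it has the constants in its kernel. Hence $\im a(\zeta)$ is a circulation and this form is $q_{a(\zeta)}$. It is congruent to $q_a$, so it has the same number of non-positive eigenvalues, and $N(a(\zeta))\ge k$.

The number $a_e(\zeta)$ is a positive multiple of
$$w_e(\zeta):=a_e\,\frac{g(e^-)-\zeta}{g(e^+)-\zeta}.$$
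In the Riemann sphere minus $g(\mathcal V)$, let $\Omega$ be the component containing $\infty$ of the open set where $\im w_e>0$ for all $e$. Some $w_e$ is a non-constant M\"obius map, so $\Omega$ is conformally equivalent, by a M\"obius map, to a bounded domain. The function $\Theta:=\sum_e\arg w_e$ is bounded and harmonic in $\Omega$.

At each $\zeta\in\partial\Omega\setminus g(\mathcal V)$, the function $\Theta$ extends continuously, all $a_e(\zeta)$ lie in the closed upper half-plane, and one of them is real. By Case 1, $\Theta(\zeta)\ge\pi k$. The maximum principle for bounded harmonic functions allows finitely many exceptional boundary points \cite[Theorem 3.6.9]{Ran}. Therefore $\sum_e\arg a_e=\Theta(\infty)\ge\pi k$.
\end{proof}

\begin{lemma}\label{l:brockett}
If $m=1$ and $\xi$ is as in Theorem \ref{t:gamma}(ii), then $I(\xi)^2\ge4\pi\sum_kk\lambda_k$.
\end{lemma}

\begin{proof}
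Write a polyhedral cycle with multi-volume $\xi$ as $\sum_e\theta_e\llbracket e^-,e^+\rrbracket$, where $\theta$ is a positive circulation on a graph with non-overlapping straight edges. Put $l_e:=\sqrt{\theta_e}\,|e^+-e^-|$. We must bound $L:=\sum_el_e$ from below. Consider the Hermitian forms
$$\mathcal A(f):=\sum_e\frac{\theta_e}{l_e}|\nabla_ef|^2,\qquad\mathcal B(f):=\sum_e\theta_e\im\big(\overline{f(e^-)}f(e^+)\big).$$
For $\beta>0$ we have $\mathcal A-\beta\mathcal B=q_a$ with $a_e=\theta_e(1/l_e+\mathrm i\beta/2)$, and $\arg a_e\le\beta l_e/2$. By Lemma \ref{l:graph},
\begin{equation}\label{e:count}
\mathcal A\le\beta\mathcal B\text{ on a $j$-dimensional subspace of }\mathbb C^{\mathcal V}/\mathcal L(\Gamma)\quad\Longrightarrow\quad\beta\ge2\pi j/L .
\end{equation}

Let $z_k:=x_{2k-1}+\mathrm ix_{2k}$, in orthonormal coordinates adapted to $\xi$. Then
$$\sum_{k=1}^d\mathcal A(z_k)\le\sum_e\frac{\theta_e}{l_e}|e^+-e^-|^2=L .$$
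For real linear functions $u,v$, the number $\mathcal B(u+\mathrm iv)$ is the action of the cycle on $u\,dv-v\,du$, that is, $2\langle du\wedge dv,\xi\rangle$. Hence $\mathcal B(\sum_ks_kz_k)=2\sum_k\lambda_k|s_k|^2$ for $s_k\in\mathbb C$. In particular, the functions $z_k/\sqrt{2\lambda_k}$ are $\mathcal B$-orthonormal, and they are independent modulo $\mathcal L(\Gamma)$.

By \eqref{e:count}, the $j$-th eigenvalue of $\mathcal A$ relative to $\mathcal B$ on the span of $z_1,\dots,z_k$ is at least $2\pi j/L$. Taking the trace,
$$\sum_{j=1}^k\frac{\mathcal A(z_j)}{2\lambda_j}\ge\frac{2\pi}L\sum_{j=1}^kj\qquad\text{for }1\le k\le d.$$
Multiply by $2(\lambda_k-\lambda_{k+1})\ge0$, where $\lambda_{d+1}:=0$, and sum over $k$. This gives
$$L\ge\sum_j\mathcal A(z_j)\ge\frac{4\pi}L\sum_jj\lambda_j,$$
as required.
\end{proof}

We also use the following statement.
\begin{itemize}
\item[(C)] If $A\in\Pc_m$ and $\partial A$ has integer coefficients, then there is $A'\in\Pc_m$ with integer coefficients such that $\partial A'=\partial A$ and $\Mass(A')\le C(m,n)\Mass(A)$.
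\end{itemize}
For $m=1$ this holds with $C=1$, by the classical integrality of minimum cost flows with integer demands. For general $m$ it is a theorem of Gennaioli, Marinucci, Rindler and Turnbull \cite[Corollary 1.6]{GMRT}.

\begin{proof}[Proof of Theorem \ref{t:gamma}]
{\it Step 1: upper bounds.} Let $0<\ell<\infty$, and choose $\theta_j\to\infty$ with $\theta_j^{-\alpha}H(\theta_j)\to\ell$. Given a cycle $Z\in\Rc_m$ with $V(Z)=\xi$, dilate it by the factor $\theta_j^{-1/(m+1)}$ and multiply it by $\theta_j$. The resulting cycles $Y_j$ have multi-volume $\xi$, and their supports shrink to the origin.

If $Z$ has integer multiplicities, then $\Mass_H(Y_j)\le\theta_j^{-\alpha}H(\theta_j)\Mass(Z)$ by subadditivity. So $\gamma_H(\xi)\le\ell\,\Mass(Z)$. Taking for $Z$ a round sphere gives the upper bound in (i). For (ii), take the closed curve
$$x_{2k-1}+\mathrm ix_{2k}=\sqrt{\frac{\lambda_k}{\pi k}}\;e^{\mathrm iks},\qquad0\le s\le2\pi,\quad1\le k\le d,$$
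with the other coordinates equal to zero. It has multi-volume $\xi$ and length $(4\pi\sum_kk\lambda_k)^{1/2}$.

If the lower limit in \eqref{e:ell} is a limit and $Z$ is any polyhedral cycle, then $\Phi_H(Y_j)\to\ell\,\Phi_{|\cdot|^\alpha}(Z)$. Hence $\gamma_H\le\ell I$ in this case.

{\it Step 2: the lower bound by projection.} Let $0<\ell'<\ell\le\infty$ and $\gamma_H(\xi)<\infty$, and take $t$ and $Z_j$ as in \eqref{e:bubble}. Let $\Pi$ be the orthogonal projection onto an $(m+1)$-dimensional subspace. In this subspace, $\Pi_\#Z_j$ bounds a piecewise constant function $u_j$ supported in $\Pi(Q_j)$, and $|\int u_j|\to|\Pi\xi|$. The sharp Sobolev inequality for $v_j:=h_t(u_j)$ gives
$$c_m\|v_j\|_{L^p}\le|Dv_j|(\R^{m+1})\le\Phi_{h_t}(Z_j).$$
We have $|u_j|\le t+v_j^p$, and the measure of $\Pi(Q_j)$ tends to zero. Hence $|\Pi\xi|\le\liminf_j\int v_j^p$, and
$$\gamma_H(\xi)\ge\ell'c_m|\Pi\xi|^\alpha .$$
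Letting $\ell'\to\ell$ proves the assertion for $\ell=\infty$ and completes the proof of (i).

{\it Step 3: the lower bound by rounding.} Keep $\ell'$, $t$ and $Z_j$ as above. Summing geometric series, we find
$$\sum_{k\ge0}(2^kt)^{\alpha-1}\min\{|\theta|,2^kt\}\le Ch_t(\theta).$$
Fix $N$, and let $\vartheta_j$ be the multiplicity of $Z_j$. For each $j$ there is then $s=s_j\in\{2t,4t,\dots,2^Nt\}$ with
$$s^{\alpha-1}\int\min\{\vartheta_j,s\}\,d\Haus^m\le\frac CN\,\Phi_{h_t}(Z_j).$$
Round the coefficients of $Z_j$ to the nearest point of $s\mathbb Z$, and let $A$ be the difference between $Z_j$ and the rounded chain. Then $\Mass(A)\le\int\min\{\vartheta_j,s\}\,d\Haus^m$, and $\partial A$ has coefficients in $s\mathbb Z$. Apply (C) to $A/s$, and project the resulting chain $A'$ onto $Q_j$. We obtain a polyhedral cycle $Z_j':=Z_j-A+sA'$ in $Q_j$, with coefficients in $s\mathbb Z$, such that
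$$s^{\alpha-1}\Mass(Z_j'-Z_j)\le\frac CN\,\Phi_{h_t}(Z_j).$$
On $s\mathbb Z$ we have $h_s=|\cdot|^\alpha$. Also $h_s\le h_t$ and $h_s\le s^{\alpha-1}|\cdot|$. Therefore
$$\Phi_{|\cdot|^\alpha}(Z_j')\le\Phi_{h_s}(Z_j)+\Phi_{h_s}(Z_j'-Z_j)\le\Big(1+\frac CN\Big)\Phi_{h_t}(Z_j).$$
For fixed $N$ the masses $\Mass(Z_j'-Z_j)$ are bounded, and the cubes $Q_j$ shrink to the origin. So $V(Z_j')\to\xi$.

The function $I$ is even and subadditive, and boundaries of coordinate cubes show that $I(\xi)\le C|\xi|^\alpha$. Hence $I$ is continuous, and $I(\xi)\le(1+C/N)\gamma_H(\xi)/\ell'$. Letting $N\to\infty$ and then $\ell'\to\ell$ proves (iii). For $m=1$, Lemma \ref{l:brockett} now gives the lower bound in (ii).
\end{proof}

\section{Proof of Theorem \ref{t:two}}

{\it Step 1: necessity.} If $\ell_m(H)=0$, Step 4 of Section \ref{s:main} shows that every polyhedral cycle is a weak limit of polyhedral cycles with vanishing energy. So lower semicontinuity fails.

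Suppose that $\ell_{m-1}(K)=0$. Let $T$ be a unit $m$-cube with multiplicity $\theta>0$, where $K(\theta)>0$. Divide it into $N^m$ equal cubes. For $t>\theta$, shrink each of them about its center by the factor $(\theta/t)^{1/m}$, and give it multiplicity $t$. The resulting chains $T_{N,t}$ converge weakly to $T$ as $N\to\infty$, uniformly in $t$, and
\begin{equation}\label{e:patch}
\Phi_H(T_{N,t})=\frac\theta tH(t),\qquad\Phi_K(\partial T_{N,t})=C(N,\theta)\,\frac{K(t)}{t^{(m-1)/m}} .
\end{equation}
By Baire's theorem $H$ is bounded on some interval, and so by subadditivity it is locally bounded. From $H(t)\le\lfloor t/\theta\rfloor H(\theta)+\sup_{[0,\theta]}H$ we get $\limsup_{t\to\infty}\theta H(t)/t\le H(\theta)$. For a suitable choice of $t=t(N)$, the upper limit of the total energy of $T_{N,t}$ is thus at most $\Mass_H(T)$. This is less than $\Mass_H(T)+\Mass_K(\partial T)$.

{\it Step 2: sufficiency for $m\ge2$.} Let $T_j\weak T$, with energies converging to a finite limit. We may assume that $\mu^H_{T_j}\weak\nu$ and $\mu^K_{\partial T_j}\weak\tilde\nu$. Apply Lemma \ref{l:collapse} to $T$ and $\nu$ with $k=m$, and simultaneously to $\tilde\nu$ with $k=m-1$. The diagonal argument leading to \eqref{e:diag} gives currents $T_N':=f_{N\#}T_{j(N)}\weak T$ such that $\mu^H_{T_N'}$ and $\mu^K_{\partial T_N'}$ are bounded above by measures converging weakly to $\nu^c$ and $\tilde\nu^c$.

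Lemma \ref{l:compact}(b), applied to $K$ in dimension $m-1$, shows that $\Flat(\partial T_N'-\partial T)\to0$. Applied next to $H$ in dimension $m$, it shows that $\Flat(T_N'-T)\to0$. By (A),
$$\Mass_H(T)+\Mass_K(\partial T)\le\nu(\R^n)+\tilde\nu(\R^n)=\lim_j\big(\Mass_H(T_j)+\Mass_K(\partial T_j)\big).$$

{\it Step 3: sufficiency for $m=1$.} Keep $\nu$ and $\tilde\nu$ as above. The proof of \eqref{e:growth} gives $K(\theta)\ge c\min\{|\theta|,1\}$. So $\partial T_j$ has a bounded number of atoms of weight greater than $1$, and its other atoms have bounded total mass. Along a subsequence, the former converge to points of a finite set $X$.

Let $f=\kappa_{X,r}$. For large $j$ the measures $f_\#\partial T_j$ have bounded mass outside $X$. Their weights on $X$ are then bounded too, since they converge as distributions. Hence they converge in flat norm. Theorem \ref{t:main}, Remark \ref{r:cube} and (A) give
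$$\Mass_H(f_\#T)+\Mass_K(\partial f_\#T)\le\int|Df|\,d\nu+\tilde\nu(\R^n).$$
As $r\to0$, we have $f_\#T\to T$ in mass and $\int|Df|\,d\nu\to\nu(\R^n\setminus X)$. A further application of (A) concludes the proof.\qed

\begin{remark}\label{r:boundary}
If the condition on the boundaries is dropped from \eqref{e:W}, the envelope can equal $\Mass_H$ only when $H$ is a multiple of $|\cdot|$. Indeed, \eqref{e:patch} then forces $H(t)/t$ to be non-decreasing on $(0,\infty)$, while $H(kt)\le kH(t)$ for all positive integers $k$.
\end{remark}

\begin{remark}
The criterion $\ell>0$ for the identity $W_H\equiv\Mass_H$ on $\Rc_m$ is also valid for $m=0$. Sufficiency is the argument used for $\partial T_j$ in Step 3, and necessity follows from Step 4 of Section \ref{s:main} applied to $\delta_a-\delta_b$. For $m=n$, flat convergence of the boundaries in a bounded set implies convergence in mass, so $W_H=F_H$ for every $H$.
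\end{remark}

\section{Proof of Proposition \ref{p:sharp}}

We follow the slicing method of \cite{DPH,CDMS}. The flat convergence of the slices is replaced by convergence in measure of their weights on balls. This comes from the weak type $(1,1)$ estimate for singular integrals, which plays a similar role in \cite{DR}. For $u\in L^1(\R^d)$, let $\llbracket u\rrbracket$ be the associated $d$-current.

\begin{lemma}\label{l:CZ}
If $u_j\in L^1(\R^d)$ are supported in a fixed ball and $\|\partial\llbracket u_j\rrbracket\|_{-1}\to0$, then $u_j\to0$ in measure.
\end{lemma}

\begin{proof}
Write $u=u_j$ and $\delta=\|\partial\llbracket u\rrbracket\|_{-1}$, and let $B$ be a larger concentric closed ball. Subtracting a constant from a smooth function $\varphi$ and cutting it off, we get $|\int u\,\partial_i\varphi|\le C\delta\sup_B|D\varphi|$. By the Hahn--Banach theorem, $\partial_iu=\sum_k\partial_k\sigma_{ik}$ for some measures $\sigma_{ik}$ on $B$ of mass at most $C\delta$. Thus $\Delta u=\sum_{i,k}\partial_i\partial_k\sigma_{ik}$.

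The operators $\Delta^{-1}\partial_i\partial_k$ are of weak type $(1,1)$ \cite[Chapters II and III]{Stein}. Applying this to mollifications and passing to the limit, we obtain $|\{|u|>s\}|\le C\delta/s$ for all $s>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Fix a ball $A\supset\spt T$. It suffices to show that $\Mass_H(T)\le\liminf_j\mu^H_{T_j}(A)$. Multiplication by a smooth cut-off function equal to $1$ on $A$ preserves the hypothesis, so we may assume that all supports lie in a fixed ball $A'$.

Fix an orthogonal projection $\Pi:\R^n\to\R^m$. For $Z\in\Rc_m$ and a.e.\ $y$, the slice $Z^y:=\langle Z,\Pi,y\rangle$ is a finite atomic measure.

{\it Step 1: convergence on balls.} Fix $a\in\mathbb Q^n$, put $g(x):=|x-a|^2$, and take $L>1+\sup_{A'}g$. Let $\Psi(s,x):=(g(x)+s,\Pi x)$ and $Z_j:=T_j-T$. By Fubini's theorem,
$$\Psi_\#(\llbracket0,L\rrbracket\times Z_j)=\llbracket u_j\rrbracket,\qquad u_j(t,y):=Z_j^y(\{t-L<g<t\}).$$
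The homotopy formula reads
$$\partial\llbracket u_j\rrbracket=\Psi(L,\cdot)_\#Z_j-\Psi(0,\cdot)_\#Z_j-\Psi_\#(\llbracket0,L\rrbracket\times\partial Z_j).$$
Since $\Psi$ is smooth, $\|\partial\llbracket u_j\rrbracket\|_{-1}\le C(\|Z_j\|_{-1}+\|\partial Z_j\|_{-1})\to0$. By Lemma \ref{l:CZ}, $u_j\to0$ in measure. For $0<r<1$ we have $u_j(r^2,y)=Z_j^y(B(a,r))$. Hence every subsequence has a further subsequence along which, for a.e.\ $y$,
\begin{equation}\label{e:balls}
T_j^y(B(a,r))\to T^y(B(a,r))\qquad\text{for all }a\in\mathbb Q^n\text{ and a.e. }r\in(0,1).
\end{equation}

{\it Step 2: conclusion.} Fix such a $y$ and finitely many atoms $x_i$ of $T^y$. Surround them by small disjoint balls $B_i\subset A$ for which \eqref{e:balls} holds. Lower semicontinuity and countable subadditivity of $H$ give, along the subsequence,
$$\sum_iH(T^y(B_i))\le\liminf_j\sum_iH(T_j^y(B_i))\le\liminf_j\Mass_H(T_j^y\res A).$$
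Shrink the balls to the points $x_i$, use the lower semicontinuity of $H$ again, and then exhaust the atoms. This yields $\Mass_H(T^y)\le\liminf_j\Mass_H(T_j^y\res A)$. Since the first subsequence was arbitrary, Fatou's lemma gives, for the whole sequence,
$$\int_{\R^m}\Mass_H(T^y)\,dy\le\liminf_j\int_{\R^m}\Mass_H(T_j^y\res A)\,dy .$$
For $Z\in\Rc_m$, the average of $\int\Mass_H(Z^y)\,dy$ over all $\Pi$ is a positive dimensional constant times $\Mass_H(Z)$ \cite[Lemma 3.1]{CDMS}. Averaging over $\Pi$ and using Fatou's lemma once more concludes the proof.
\end{proof}

\begin{remark}
The convergence in Proposition \ref{p:sharp} is strictly weaker than flat convergence, already for polyhedral cycles in a cube of $\R^{m+1}$. Otherwise, by duality, every bounded function on the cube would be the divergence of a Lipschitz vector field, which is false \cite{McM}. On the other hand, if $\ell=0$, then $\|\cdot\|_{-1}$ cannot be replaced by the dual norm of $C^{1,s}$ for any $s>0$. Indeed, for a polyhedral cycle, the approximation in Step 4 of Section \ref{s:main} also converges in that norm.
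\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} G. Alberti and A. Marchese, \emph{On the structure of flat chains with finite mass}, arXiv:2311.06099.

\bibitem{Alm} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. 35 (1986), 451--547.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BM} M. Bellettini and A. Marchese, \emph{A model of anisotropic branched optimal transport}, arXiv:2604.17123.

\bibitem{Ber} G. Berkolaiko, \emph{Nodal count of graph eigenfunctions via magnetic perturbation}, arXiv:1110.5373.

\bibitem{BW} A. Brancolini and B. Wirth, \emph{General transport problems with branched minimizers as functionals of $1$-currents with prescribed boundary}, arXiv:1705.00162.

\bibitem{Bro} R. W. Brockett, \emph{Control theory and singular Riemannian geometry}, in: New directions in applied mathematics, Springer, 1982, 11--27.

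\bibitem{CFM} A. Chambolle, L. Ferrari and B. Merlet, \emph{Strong approximation in $h$-mass of rectifiable currents under homological constraint}, arXiv:1806.05046.

\bibitem{CDMS} M. Colombo, A. De Rosa, A. Marchese and S. Stuvard, \emph{On the lower semicontinuous envelope of functionals defined on polyhedral chains}, Nonlinear Anal. 163 (2017), 201--215; arXiv:1703.01938.

\bibitem{DPH} T. De Pauw and R. Hardt, \emph{Size minimization and approximating problems}, Calc. Var. Partial Differential Equations 17 (2003), 405--442.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathscr A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GMRT} L. Gennaioli, L. Marinucci, F. Rindler and H. Turnbull, \emph{Normal and integral filling norms}, arXiv:2612.18885.

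\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{LSW} J. Lohmann, B. Schmitzer and B. Wirth, \emph{Formulas for the $h$-mass on $1$-currents with coefficients in $\R^m$}, arXiv:2407.10158.

\bibitem{MMST} A. Marchese, A. Massaccesi, S. Stuvard and R. Tione, \emph{A multi-material transport problem with arbitrary marginals}, arXiv:1807.10969.

\bibitem{MW} A. Marchese and B. Wirth, \emph{Approximation of rectifiable $1$-currents and weak-$*$ relaxation of the $h$-mass}, arXiv:1810.08400.

\bibitem{McM} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem{MS} F. Morgan and I. M. C. Salavessa, \emph{The isoperimetric problem in higher codimension}, arXiv:1203.3304.

\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

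\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Sto} D. M. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math. 213 (2022), 844--889.

\bibitem{White} B. White, \emph{The deformation theorem for flat chains}, Acta Math. 183 (1999), 255--271.

\bibitem{Whitney} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
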